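\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Conical Tips Scatter for Every Elliptic System:\\ An Index Argument in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask whether a source or an inhomogeneity with a conical point can be invisible from the outside when the governing equation is a general elliptic system. In three dimensions we prove that it cannot, provided the source term does not vanish at the point and the cone is pointed, with a simply connected Lipschitz cross section. The system may have any size and any order. In particular the result holds in every anisotropic elastic medium, and it implies that convex non-scattering inclusions are $C^1$ near non-degenerate points. For a scalar operator of any order we classify all Lipschitz cones, including reentrant and saddle shaped ones: only half spaces can occur. The proof treats the edge of the cross section as a free boundary, shows that it is regular, and then applies the argument principle on the characteristic curve of the operator.
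\end{abstract}

\noindent{\bf Key words:} non-scattering, non-radiating sources, elliptic systems, anisotropic elasticity, conical points, free boundary.\\
\noindent{\bf AMS subject classifications:} 35R35, 35J48, 35P25, 74J20

\section{Introduction}

Can a body with a sharp tip leave a wave undisturbed? For acoustic waves this question has been studied for more than a decade, and the answer is negative under mild hypotheses. For waves in a crystal, or for equations of higher order, much less is known, because the successful arguments use special properties of the Laplacian. The purpose of this paper is to give an argument, in three dimensions, that uses ellipticity alone.

To fix ideas, consider a homogeneous elastic medium with stiffness tensor $C_0$ and density $\rho_0$, and an inclusion $D\subset\R^3$ with stiffness $C(x)$ and density $\rho(x)$. An incident wave of frequency $\varpi>0$ is a solution $v$ of $\dv(C_0\nabla v)+\varpi^2\rho_0v=0$ near $\overline D$. We call $v$ \emph{non-scattering} if it can be corrected to a total field $v+u$ by a function $u\in H^1(\R^3)$ that vanishes outside $D$. This means that
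\begin{equation}\label{elas}
\dv(C\nabla u)+\varpi^2\rho u=-\dv\big(\chi_D(C-C_0)\nabla v\big)-\varpi^2\chi_D(\rho-\rho_0)v,\qquad u=0\ \text{ outside } D .
\end{equation}
Non-radiating sources lead to problems of the same type. In each case an elliptic system, with a right hand side that jumps across $\partial D$, has a solution that vanishes on one side of $\partial D$.

\vskip 8pt\noindent
For the Helmholtz equation, Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} proved that rectangular corners scatter. They introduced the reduction to a non-vanishing property of the Laplace transform of a cone on the characteristic variety, and we use this reduction as well. Circular cones and edges were treated in \cite{PSV,EH}, and sources with corners and edges in \cite{Bl}. These papers rely on the explicit form of the cone, and they allow the incident wave to vanish at the singular point. If it does not vanish there, then arbitrary singular points of Lipschitz boundaries are covered by Cakoni and Vogelius \cite{CV} and by Salo and Shahgholian \cite{SS}. They regard $\partial D$ as a free boundary and appeal to the theory of Caffarelli \cite{Ca}, as Williams \cite{Wi} did for the Pompeiu problem. That theory rests on the maximum principle.

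Beyond scalar equations of second order, the results known to us are of two kinds. Kinderlehrer, Nirenberg and Spruck \cite{KNS} prove higher regularity of free boundaries for higher order equations, starting from a boundary that is already $C^1$. Bl{\aa}sten and Lin \cite{BL} and Kow, Salo and Shahgholian \cite{KSS1} treat corner domains for the isotropic Lam\'e system, whose solutions split into parts that solve Helmholtz equations. A general anisotropic medium has no such splitting, since its characteristic variety is an irreducible curve of degree six. The survey \cite{KSS2} lists the classification of general conical geometries among the open problems of the subject. We are not aware of an earlier result on general conical points for anisotropic elasticity, or for general operators of order higher than two.

\vskip 8pt\noindent
Our results are stated in the next section. In brief, at a point where the source term is non-degenerate, $D$ cannot be tangent to a pointed Lipschitz cone, whatever the elliptic system. For a scalar operator it cannot be tangent to any Lipschitz cone other than a half space. No symmetry, positivity or genericity of the operator is needed, and the cone need not be convex, circular or polyhedral.

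The proof runs as follows. A hypothetical solution produces a holomorphic function on a part of the characteristic curve, and this part covers the cross section of the cone. The boundary values of the function equal the curvature of the cross section divided by the cube of a complex tangent vector. The tangent turns once, so the function has negative winding number and must vanish. This is modelled on Hopf's index argument for spheres of constant mean curvature \cite{Ho}. Most of the work goes into justifying it for a cross section that is only Lipschitz. There we use Volterra equations for the Schwarz function, a device familiar from Lewy's reflection theory and from work on the planar Pompeiu problem \cite{Le,Eb}, and an elementary case of Sakai's regularity theorem \cite{Sa}.

\section{Statement of the main results}

Let $\mathcal B\subset\R^n$, $n\ge2$, be a ball centered at $x_0$, let $D$ be a measurable set, and let $a\ge0$, $b\ge1$ be integers. We consider the $N\times N$ system
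\begin{equation}\label{main}
\sum_{|\alpha|\le a,\ |\beta|\le b}\partial^\alpha\big(A_{\alpha\beta}\,\partial^\beta u\big)=\sum_{|\alpha|\le a}\partial^\alpha(f_\alpha\chi_D)\ \text{ in }\mathcal B,\qquad u=0\ \text{ a.e.\ in }\mathcal B\setminus D .
\end{equation}
Throughout the paper, the matrices $A_{\alpha\beta}$ and the vectors $f_\alpha$ are complex valued and bounded. For $|\alpha|=a$ and $|\beta|=b$ we assume that $A_{\alpha\beta}$ is H\"older continuous and $f_\alpha$ is continuous. We set
$$
A(\xi)=\sum_{|\alpha|=a,\ |\beta|=b}A_{\alpha\beta}(x_0)\,\xi^{\alpha+\beta},\qquad f(\xi)=\sum_{|\alpha|=a}f_\alpha(x_0)\,\xi^\alpha ,
$$
and assume ellipticity: $\det A(\xi)\ne0$ for $\xi\in\R^n\setminus\{0\}$. By a solution of \eqref{main} we mean one that belongs to $W^{b,p}(\mathcal B)$ for all $p<\infty$. In the applications this follows from interior regularity, after shrinking $\mathcal B$.

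An open cone $K$ is a \emph{tangent cone} of $D$ at $x_0$ if $\chi_{(D-x_0)/r_j}\to\chi_K$ in $L^1_{loc}$ for some sequence $r_j\to0$. A \emph{Lipschitz cone} in $\R^3$ is a set $\{tx:t>0,\ x\in\omega\}$, where $\omega\subset S^2$ is a Lipschitz domain bounded by a single Jordan curve. It is \emph{pointed} if $\overline\omega$ lies in an open hemisphere. The proofs of the following statements are given in Section \ref{proofs}.

\begin{theorem}\label{T1}
Suppose that $K'\times\R^{n-d}$ is a tangent cone of $D$ at $x_0$, where either $d=3$ and $K'$ is a pointed Lipschitz cone, or $d=2$ and $K'$ is a sector of angle less than $\pi$. If $f(\xi',0)$ does not vanish identically for $\xi'\in\R^d$, then \eqref{main} has no solution.
\end{theorem}

\noindent For scalar equations the cone need not be pointed.

\begin{theorem}\label{T2}
Let $N=1$, $a=0$ and $f_0(x_0)\ne0$. Suppose that $K'\times\R^{n-3}$ is a tangent cone of $D$ at $x_0$, where $K'\subset\R^3$ is a Lipschitz cone. If \eqref{main} has a solution, then $K'$ is a half space.
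\end{theorem}

\noindent Convex sets have tangent cones at all their boundary points, and we obtain a regularity statement.

\begin{corollary}\label{convex}
Let $D$ be open and convex, let $x_0\in\partial D$, and suppose that \eqref{main} has a solution with $a=0$ and $f_0(x_0)\neq0$. If $n\le3$, then $\partial D$ is $C^1$ near $x_0$. If $n\geq4$, then the points of $\partial D$ near $x_0$ with more than one supporting hyperplane form a set of Hausdorff dimension at most $n-4$.
\end{corollary}

\begin{remark}\rm
The condition on $f$ in Theorem \ref{T1} cannot be dropped: if $D$ is a cylinder in the $x_n$ direction and the right hand side is $\partial_n\chi_D$, then $u=0$ is a solution. We do not treat sources that vanish at $x_0$, Lipschitz boundaries without a tangent cone, or, for systems, three dimensional cones that are neither pointed nor convex.
\end{remark}

\section{A blow-up lemma}

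We first pass to constant coefficients. The bound that makes this possible combines a mean oscillation estimate with the vanishing of $u$ on a fixed portion of a ball, as in \cite{KM} for the Laplacian.

\begin{lemma}\label{blow}
Suppose that \eqref{main} has a solution, and that $K$ is a tangent cone of $D$ at $x_0$ whose complement has interior points. Then there is $U\in H^b_{loc}(\R^n)$ with
\begin{equation}\label{limit}
A(\partial)U=f(\partial)\chi_K\ \text{ in }\R^n,\qquad U=0\ \text{ a.e.\ outside }K .
\end{equation}
It is homogeneous of degree $b$ and invariant under all translations that preserve $K$.
\end{lemma}

\begin{proof}
Take $x_0=0$, and let $\eta\in C_c^\infty(\mathcal B)$ equal $1$ near $0$. Then $A(\partial)(\eta u)=\sum_{|\alpha|\le a}\partial^\alpha g_\alpha$, where the $g_\alpha$ have compact support and belong to all $L^p$, $p<\infty$. For $|\alpha|=a$ we have, near $0$,
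$$
g_\alpha=f_\alpha\chi_D-\sum_{|\beta|=b}\big(A_{\alpha\beta}-A_{\alpha\beta}(0)\big)\partial^\beta u-\sum_{|\beta|<b}A_{\alpha\beta}\,\partial^\beta u .
$$
All derivatives of $u$ of order at most $b$ vanish almost everywhere outside $D$. Those of order less than $b$ are continuous, and hence vanish at $0$. The root mean square of the first sum over $B_r$ is $O(r^{\gamma-n/p})$, where $\gamma$ is the H\"older exponent and $p$ is arbitrary. Therefore, for $|\alpha|=a$,
\begin{equation}\label{gal}
\sup_{r>0}\,r^{-n}\int_{B_r}|g_\alpha|^2<\infty,\qquad g_\alpha(r_j\,\cdot)\to f_\alpha(0)\chi_K\ \text{ in }L^2_{loc}.
\end{equation}

Let $E$ be the fundamental solution of $A(\partial)$ obtained by applying the adjugate matrix to the fundamental solution of $\det A(\partial)$ in \cite[Theorem 7.1.20]{Hor}. Its derivatives of order $a+b$ define Calder\'on--Zygmund operators, and those of lower order are $O(|x|^{1-n})$ on bounded sets. Thus, near $0$, $\nabla^bu$ is the sum of a bounded function and of terms $T_\alpha g_\alpha$, $|\alpha|=a$, with Calder\'on--Zygmund operators $T_\alpha$. Split $g_\alpha$ into its parts inside and outside $B_{2r}$. Use $L^2$ boundedness for the first part and the gradient bound on the kernel for the second. By \eqref{gal} we find constants $c_r$ such that
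$$
r^{-n}\int_{B_r}|\nabla^bu-c_r|^2\le C\qquad\text{for all small } r .
$$

Put $u_j(x)=r_j^{-b}u(r_jx)$ and fix $R$. For large $j$, the function $u_j$ and its derivatives vanish on a subset of $B_R$ whose measure is bounded below. Hence $c_{Rr_j}$ is bounded, and by Poincar\'e's inequality $u_j$ is bounded in $H^b(B_R)$. On $B_R$ we have $A(\partial)u_j=\sum_\alpha r_j^{a-|\alpha|}\partial^\alpha[g_\alpha(r_j\,\cdot)]$. The terms with $|\alpha|<a$ tend to zero, because $g_\alpha\in L^p$ with $p>n$. So a subsequence of $u_j$ converges weakly to a solution $U$ of \eqref{limit}.

The difference of two solutions of \eqref{limit} solves a homogeneous elliptic system with constant coefficients. It is therefore real analytic, and it vanishes on an open set. So the solution is unique, which gives the homogeneity and the translation invariance.
\end{proof}

\section{An index theorem for Lipschitz cones}

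In this section $Q$ is an irreducible homogeneous polynomial on $\C^3$ with no zeros in $\R^3\setminus\{0\}$, and $\omega\subset S^2$ is a Lipschitz domain bounded by a Jordan curve. The dot product on $\C^3$ is bilinear.

\subsection{The characteristic curve as a covering of the sphere}

Let $X$ be the compact Riemann surface that normalizes the projective curve $Q=0$. For $p\in X$ we write $\zeta\in\C^3$ for a vector that represents the corresponding point of the curve. Since $\zeta$ is not a multiple of a real vector,
$$
\pi(p)=\frac{\re\zeta\times\im\zeta}{|\re\zeta\times\im\zeta|}\in S^2
$$
is well defined. The points $\pm\pi(p)$ are the zeros of $\zeta\cdot x$ on $S^2$, and $v\mapsto\zeta\cdot v$ is an orientation preserving isomorphism from the tangent plane at $\pi(p)$ onto $\C$.

Given a point of $S^2$, we rotate it to $(0,0,1)$ and identify $y\in\R^2$ with the direction of $(y,1)$. We call this the chart at that point, and write $B$ for the image of $\omega$. Over the chart we normalize $\zeta=(1,\tau,-s)$, where $\im\tau>0$. Then
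$$
\zeta\cdot(y,1)=Z_\tau(y)-s,\qquad Z_\tau(y):=y_1+\tau y_2,\qquad \pi=Z_\tau^{-1}(s).
$$

Let $p$ lie over $y=0$. The function $s$ vanishes at $p$. It does not vanish identically, since the line $\zeta_3=0$ has real points. So $s=t^k$ in a suitable local parameter $t$, with $k\ge1$. On each local branch of $\tau$ as a function of $s\neq0$ we have $\tau'(s)=O(|s|^{1/k-1})$, and
\begin{equation}\label{diff}
Z_\tau(dy)=\big(1-\tau'(s)y_2\big)\,ds,\qquad \tau'(s)y_2=O(|s|^{1/k}).
\end{equation}
Hence $\pi$ is an orientation preserving $k$-fold covering from a punctured neighborhood of $p$ to one of $0$. If $k=1$ it is a real analytic diffeomorphism near $p$. Every local inverse branch satisfies
\begin{equation}\label{tau}
|\tau(y)-\tau(p)|\le C|y|^{1/k},\qquad|\nabla\tau(y)|\le C|y|^{1/k-1}.
\end{equation}
Thus $\pi:X\to S^2$ is a branched covering. We denote by $\mathcal E\subset S^2$ the finite set of images of points with $k\ge2$.

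For a Lipschitz domain $W\subset S^2$ and $\pm\pi(p)\notin\partial W$ define
$$
J_W=\frac1{\zeta\cdot e}\oint_{\partial W}\frac{\det(dx,x,e)}{(\zeta\cdot x)^2},\qquad e\in\C^3,\quad\zeta\cdot e\ne0 .
$$
This does not depend on $e$. Indeed, if $\zeta\cdot e=0$, then $e=c\times\zeta$ for some $c$, and the integrand is the differential of $(c\cdot x)/(\zeta\cdot x)$. So $J_W$ is holomorphic and homogeneous of degree $-3$ in $\zeta$. If $\overline W$ lies in a chart, the choice $e=(1,0,0)$ gives
\begin{equation}\label{J}
J_W=\oint_{\partial W}\frac{dy_2}{(Z_\tau(y)-s)^2}.
\end{equation}
By Green's formula, if $\pm\pi(p)\notin\overline W$, then
\begin{equation}\label{Green}
J_W=-2\int_W\frac{dy}{(Z_\tau(y)-s)^3}=-2\int_W\frac{dS}{(\zeta\cdot x)^3}.
\end{equation}
More generally, $J_W-J_{W'}=-2\int(\chi_W-\chi_{W'})(\zeta\cdot x)^{-3}dS$ whenever $W$ and $W'$ agree near $\pm\pi(p)$.

In the chart at a point of $\partial\omega$, a \emph{box} is a small rectangle $V$ centered at $0$ that $\partial B$ crosses as a Lipschitz graph. We write $V^+=V\cap B$, $V^-=V\setminus\overline B$ and $\Gamma=V\cap\partial B$. Boxes of a fixed shape can be taken arbitrarily small. Any two points of $\overline{V^\pm}$ are joined in that set by a path whose length is comparable to their distance.

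We say that $\omega$ is \emph{balanced} if there is a holomorphic function $F$ on $\pi^{-1}(\omega)$, homogeneous of degree $-3$ in $\zeta$, with the following property. For every $p\in\pi^{-1}(\partial\omega)$ there are a box $V_0$ at $\pi(p)$ and a function $F_0$, holomorphic in a full neighborhood of $p$, such that with $W=V_0^+$ we have, near $p$,
\begin{equation}\label{bal}
J_W+F_0=F\ \text{ over }\omega,\qquad J_W+F_0=0\ \text{ over }S^2\setminus\overline\omega .
\end{equation}

\begin{proposition}\label{index}
If $\omega$ is balanced, then it is a hemisphere.
\end{proposition}

\noindent We assume for the rest of this section that $\omega$ is balanced.

\subsection{Regularity away from the branch points}

\begin{lemma}\label{analytic}
The curve $\partial\omega$ is real analytic near each of its points outside $\mathcal E$.
\end{lemma}

\begin{proof}
Choose $p$ over the point. Then $s$ is a local parameter at $p$. Let $z=\sigma(y)$ be the local inverse of $\pi$, so that $Z_{\tau(s)}(y)-s$ equals $\sigma(y)-s$ times a nonvanishing analytic function. Let $G$ be the image under $\sigma$ of a small piece of $B$ near $0$. It is a Lipschitz domain near $0$, and in this proof boxes refer to $G$. By \eqref{Green} and \eqref{bal}, the function
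$$
\int_G\frac{a(z,\bar z,s)}{(z-s)^3}\,dA(z),\qquad s\notin\overline G,
$$
extends holomorphically to a neighborhood of $0$. Here $a$ is holomorphic near $0\in\C^3$ and $a(0)\ne0$. Expand $a=\sum_{j=0}^2a_j(z,\bar z)(z-s)^j$ modulo $(z-s)^3$, and set
$$
C_j(s)=\int_G\frac{a_j(z,\bar z)}{z-s}\,dA(z).
$$
These functions are continuous on $\C$. For a small box $V$, the function $\frac12C_0''+C_1'+C_2$ extends holomorphically from $V^-$ to a neighborhood of $\overline V$.

Write $Ih(s)=\int_0^sh\,dz$. If $h$ is holomorphic in $V^+$ or $V^-$ and continuous on the closure, this integral does not depend on the path in the closure. For $s\in\Gamma$ it may be taken along $\Gamma$. Integrating twice in $V^-$, we find that on $\Gamma$ the function $\frac12C_0+IC_1+I^2C_2$ coincides with a function holomorphic near $\overline V$.

Choose holomorphic functions $b_j(z,w)$ with $\partial_wb_j=\pi a_j$ and $b_j(0,0)=0$. Then $C_j(s)+b_j(s,\bar s)$ is holomorphic in $V^+$. Consequently $S(s)=\bar s$ solves, along $\Gamma$, the Volterra equation
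\begin{equation}\label{volterra}
\tfrac12b_0(s,S(s))+I\big[b_1(\cdot,S)\big](s)+I^2\big[b_2(\cdot,S)\big](s)=h(s),
\end{equation}
where $h$ is holomorphic in $V^+$, continuous on the closure, and $h(0)=0$. Since $\partial_wb_0(0,0)\ne0$, we may rewrite \eqref{volterra} as
$$
S=\Psi\big(s,\ h-I[b_1(\cdot,S)]-I^2[b_2(\cdot,S)]\big),
$$
with $\Psi$ holomorphic near $0$ and $\Psi(0,0)=0$. The norm of $I$ tends to zero with the size of $V$. So for a fixed small $\epsilon$ and a sufficiently small $V$, the right hand side is a contraction of the ball $\{\sup|S|\le\epsilon\}$ in two spaces. One is $C(\overline\Gamma)$, and the other consists of the functions holomorphic in $V^+$ and continuous on the closure. The fixed point $S$ in the second space restricts to the fixed point in the first. Thus $S(s)=\bar s$ on $\Gamma$.

Let $\phi$ map the upper half plane conformally onto $V^+$, with $\phi(0)=0$. The formula $\phi(w)=\overline{S(\phi(\bar w))}$ continues $\phi$ holomorphically across the real axis near $0$. Its zero at $0$ has order at most two, because $\phi$ is injective in the upper half plane. If the order were two, both halves of $\Gamma$ would be tangent to the same ray, which is impossible for a Lipschitz graph. Hence $\phi'(0)\ne0$, and $\Gamma$ is analytic near $0$.
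\end{proof}

In a chart, let $T=(\cos\theta,\sin\theta)$ be the positively oriented unit tangent of $\partial B$, and let $\kappa$ be its curvature. Along with \eqref{J} we shall use
$$
\beta(\tau,s)=\oint_{\partial W}\frac{dy_2}{Z_\tau(y)-s},\qquad\text{so that}\qquad\partial_s\beta=J_W .
$$

\begin{lemma}\label{jump}
Over $\partial\omega\setminus\mathcal E$ the function $F$ continues holomorphically across the boundary, and its boundary values are
\begin{equation}\label{bv}
F=\frac{2\pi i\,\kappa}{Z_\tau(T)^3}.
\end{equation}
The inner and outer boundary values of $\beta$ differ by $2\pi i\,\mu$, where $\mu=\sin\theta/Z_\tau(T)$.
\end{lemma}

\begin{proof}
On an analytic arc we can write $y_2=Y(\tau,z)$, where $z=Z_\tau(y)$ and $Y$ is holomorphic in both variables. The contribution of the arc to $\beta$ is $\int Y_z\,(z-s)^{-1}dz$. Deforming the contour shows that the inner and the outer parts of $\beta$ continue holomorphically in $(\tau,s)$ across the arc, and that they differ by $2\pi iY_z(\tau,s)$. The two parts of $J_W$ then differ by $2\pi iY_{zz}(\tau,s)$, and by \eqref{bal} this difference is $F$. On the arc, $Y_z=\mu$ and $\partial\mu/\partial\theta=Z_\tau(T)^{-2}$. Hence $Y_{zz}=\kappa Z_\tau(T)^{-3}$.
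\end{proof}

\subsection{The remaining boundary points}

A singularity of $F$ on the boundary could change the winding number. The next lemma shows that it does not do so in the harmful direction. The facts (F1)--(F4) used in its proof are collected in the Appendix.

Let $p\in\pi^{-1}(\partial\omega)$ be arbitrary, and let $V$ be a sufficiently small box at $\pi(p)$, containing no point of $\mathcal E$ except possibly its center. We call each of the $k$ lifts of $V^+$ adjacent to $p$ a \emph{sector} at $p$.

\begin{lemma}\label{sector}
The curve $\partial\omega$ is $C^1$ near $\pi(p)$. Let $\Sigma$ be a sector at $p$ on which $F\not\equiv0$. Then $F$ has no zeros in $\overline\Sigma\setminus\{p\}$ near $p$. Moreover, there are an integer $j\ge0$ and smooth cross cuts of $\Sigma$, shrinking to $p$, along which the increment of $\arg F$ tends to $-j\pi$. The cross cuts are oriented as parts of the boundary of the region that remains after $p$ is cut off.
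\end{lemma}

\begin{proof}
Fix any sector $\Sigma$. By \eqref{tau}, the map $y\mapsto s=Z_{\tau(y)}(y)$ is a small Lipschitz perturbation of $Z_{\tau(p)}$ on $V^+$. So $s$ is a holomorphic coordinate on $\Sigma$, and $s(\Sigma)$ is a Lipschitz domain. Let $s=\phi(w)$ map the upper half plane conformally onto it, with $\phi(0)=0$. We regard $y,\tau,\theta,F,\beta$ as functions of $w$ near $0$. By Lemmas \ref{analytic} and \ref{jump} they are smooth up to the real axis for $w\ne0$, where $\theta$ is of course defined only for real $w$. With $d=\dist(y,\partial B)$, (F1) gives $d\ge c(\im w)^2$. Therefore
\begin{equation}\label{crude}
|F|\le C/d\le C(\im w)^{-2},\qquad|\beta|\le C\log(2/d)\le C\log(2/\im w).
\end{equation}

\emph{Step 1: reflection.} The function $\alpha=\arg Z_\tau(T)$ is bounded for real $w$ near $0$, because $\Gamma$ is a Lipschitz graph. Let $q$ be holomorphic in the upper half plane, with $\im q$ the Poisson integral of a bounded function equal to $3\alpha$ near $0$. By \eqref{bv}, $G=Fe^q/(2\pi i)$ is real for small real $w\ne0$, and it has the sign of $\kappa$. By reflection, $G$ is holomorphic in a punctured disc. By \eqref{crude}, (F2) and (F3) it has at most a pole. Thus either $G\equiv0$, or
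\begin{equation}\label{G}
G(w)=w^j\big(c+O(w)\big),\qquad j\in\mathbb Z,\quad c\ne0 .
\end{equation}
In both cases $\kappa$ does not change sign on either side of $0$. So the bounded function $\theta$ has one-sided limits at $0$.

\emph{Step 2: continuity of the tangent.} Continue the branch $\tau(y)$ across the two halves of $\Gamma\setminus\{0\}$. This gives branches $\tau^\pm$ on $V^-$. The corresponding outer values of $\beta$ are
$$
\beta^\pm(y)=-\int_WZ_{\tau^\pm(y)}(y'-y)^{-2}\,dy',\qquad y\in V^-.
$$
Differentiate under the integral. The terms that do not contain $\nabla\tau^\pm$ are bounded multiples of $J_W=-F_0$, and so they are bounded. The others are at most $C|\nabla\tau^\pm|\int_W|y'-y|^{-2}dy'$. By \eqref{tau}, and since $|y|\ge d$,
$$
|\nabla\beta^\pm|\le C\,d^{1/k-1}\log(2/d).
$$
Hence $\beta^\pm$ are H\"older continuous on $\overline{V^-}$. On the axis of the box $d$ is comparable to $|y|$, and there
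$$
|\beta^+-\beta^-|\le C|\tau^+-\tau^-|\log(2/d)\to0\qquad\text{as }y\to0 .
$$
So $\beta^+(0)=\beta^-(0)=:\beta_0$.

On $\Sigma$ put $h=(\beta-\beta_0)/(2\pi i)$. By Lemma \ref{jump} and the H\"older continuity of $\phi$, there is $\gamma\in(0,1)$ such that
\begin{equation}\label{h}
h=\mu+O(|w|^\gamma)\qquad\text{for real }w\ne0 .
\end{equation}
By Step 1, \eqref{crude} and (F4), $h$ is continuous at $0$. So the one-sided limits of $\mu$ agree. Since $\mu$ determines $\theta$ modulo $\pi$, and $\Gamma$ is a Lipschitz graph, the one-sided limits of $\theta$ have a common value $\theta_0$. This proves the first assertion.

\emph{Step 3: there is no pole.} Assume \eqref{G}. The function $\alpha$ is now continuous at $0$, and by \eqref{diff} the arc $s(\Gamma)$ is $C^1$. From (F1) and (F2) we get, at $w=i\rho$ with $\rho\to0$,
\begin{equation}\label{o1}
|e^q|=\rho^{o(1)},\qquad|\phi'|=\rho^{o(1)},\qquad d=\rho^{1+o(1)},\qquad|y|=\rho^{1+o(1)}.
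\end{equation}
Consider the M\"obius transformation
$$
M(\tau,h)=\frac{h\cos\theta_0-(1-\tau h)\sin\theta_0}{(1-\tau h)\cos\theta_0+h\sin\theta_0}.
$$
It satisfies $M(\tau,\mu)=\tan(\theta-\theta_0)$. The function $H=M(\tau,h)$ is holomorphic in a half disc and continuous on its closure. By \eqref{h}, $\im H=O(|w|^\gamma)$ on the diameter, and so $H'(i\rho)=O(\rho^{\gamma-1})$ by (F2). Also $|d\tau/dw|\le\rho^{1/k-1+o(1)}$ at $i\rho$. Inverting $M$ and using \eqref{o1}, we obtain
$$
|d\beta/ds|\le\rho^{\delta-1+o(1)}\quad\text{at }w=i\rho,\qquad\delta=\min(\gamma,1/k)>0 .
$$
On the other hand, the total derivative of $\beta$ along $X$ is
$$
\frac{d\beta}{ds}=J_W-\tau'(s)\oint_{\partial W}\frac{y_2'\,dy_2'}{(Z_\tau(y')-s)^2}.
$$
The last integral is at most $C(\log(2/d)+|y|/d)\le\rho^{o(1)}$. Since $F=J_W+F_0$, we conclude that $|G(i\rho)|\le\rho^{\delta-1+o(1)}$. Thus $j\ge\delta-1>-1$, that is, $j\ge0$.

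Finally, take as cross cuts the half circles $|w|=\rho$, run from $-\rho$ to $\rho$. The increment of $\arg G$ tends to $-j\pi$, and that of $\im q$ tends to $0$. The absence of zeros follows from \eqref{G}.
\end{proof}

\subsection{The argument principle}

\begin{proof}[Proof of Proposition \ref{index}]
By Lemmas \ref{analytic} and \ref{sector}, $\partial\omega$ is a $C^1$ curve, analytic outside $\mathcal E$. Let $\mathcal R$ be a component of $\pi^{-1}(\omega)$. Then $\pi:\mathcal R\to\omega$ is a branched covering of some degree $m\ge1$. If $F\equiv0$ on $\mathcal R$, then \eqref{bv} shows that $\partial\omega\setminus\mathcal E$ consists of arcs of great circles. Being $C^1$, the curve $\partial\omega$ is then a great circle, as claimed. It remains to exclude the case $F\not\equiv0$.

In that case $F$ has finitely many zeros in $\mathcal R$ and on its boundary arcs, by Lemmas \ref{jump} and \ref{sector}. Let $e$ be a continuous nonvanishing tangent vector field on $\overline\omega$, obtained from a constant field by stereographic projection from an exterior point. Then
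$$
\widetilde F=F\,(\zeta\cdot e)^3
$$
does not depend on the normalization of $\zeta$. It is a continuous function on $\mathcal R$ whose zeros all have positive index. In every sector of $\mathcal R$ at a boundary zero of $F$, or at a boundary point over $\mathcal E$, cut off the vertex as in Lemma \ref{sector}. The total increment of $\arg\widetilde F$ along the boundary of the remaining region is nonnegative.

We compute the limit of this increment as the cross cuts shrink. Each cross cut contributes $-j\pi\le0$. On the remaining arcs, \eqref{bv} says that $F\,(\zeta\cdot T)^3$ is imaginary and nonzero, where $T$ may be taken to be the unit tangent of $\partial\omega$ on the sphere. So on these arcs
$$
d\arg\widetilde F=-3\,d\arg\frac{\zeta\cdot T}{\zeta\cdot e}.
$$
In the limit the arcs join into closed curves that together cover $\partial\omega$ exactly $m$ times. The orientation preserving real linear maps from a tangent plane to $\C$ that send $e$ to $1$ form a convex set. Hence, when we compute the winding number, we may replace $v\mapsto(\zeta\cdot v)/(\zeta\cdot e)$ by the conformal map in this set. By the theorem of turning tangents, $T$ winds once with respect to $e$ along $\partial\omega$. The limit of the total increment is therefore at most $-6\pi m<0$, a contradiction.
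\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that there is a solution. The function $U$ of Lemma \ref{blow} does not depend on the last $n-d$ variables, so we may assume $n=d$ and $K=K'$. It has polynomial growth and is supported in $\overline K$. Hence its Laplace transform $\widehat U(\zeta)=\int e^{-\zeta\cdot x}U\,dx$ is holomorphic in the tube
$$
\mathcal T=\{\zeta\in\C^d:\ \re\zeta\cdot x>0\text{ for all }x\in\overline K\setminus\{0\}\},
$$
and $A(\zeta)\widehat U=f(\zeta)\widehat{\chi_K}$ there.

The rational vector function $A(\zeta)^{-1}f(\zeta)$ is not zero, and it is homogeneous of degree $-b<0$. So one of its components, written in lowest terms, has a nonconstant denominator. Let $Q$ be an irreducible factor of this denominator. It divides $\det A$, and so it has no nonzero real zeros. The numerator is nonzero on a dense subset of $\{Q=0\}$. Since $\widehat U$ is holomorphic, we conclude that
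\begin{equation}\label{vanish}
\widehat{\chi_K}=0\quad\text{on }\{Q=0\}\cap\mathcal T .
\end{equation}

Let $d=2$, and let $e_1,e_2$ span the sides of $K$. Then $\widehat{\chi_K}=|\det(e_1,e_2)|/((\zeta\cdot e_1)(\zeta\cdot e_2))$ has no zeros. For a nonzero root $\zeta$ of $Q$, the map $x\mapsto\zeta\cdot x$ sends $K$ onto a sector of angle less than $\pi$. So a complex multiple of $\zeta$ lies in $\mathcal T$, which contradicts \eqref{vanish}.

Let $d=3$. Choose a chart that contains $\overline\omega$, so that $B$ is a bounded Jordan domain. On $\mathcal T$ we have $\widehat{\chi_K}=2\int_\omega(\zeta\cdot x)^{-3}dS=-J_\omega$. If $\pi(p)$ lies in the chart and outside the convex hull of $\overline B$, then $\zeta\cdot(y,1)$ maps this hull to a compact convex set that misses $0$. A multiple of $\zeta$ then lies in $\mathcal T$, and so $J_\omega(p)=0$. Each component of $\pi^{-1}(\R^2\setminus\overline B)$ is mapped onto the connected set $\R^2\setminus\overline B$. By analytic continuation, $J_\omega=0$ on all of them.

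For $p$ over $\partial\omega$, the difference $F_0=J_\omega-J_W$ is the integral of $-2(\zeta\cdot x)^{-3}$ over $\omega\setminus W$, and it is holomorphic near $p$. So $\omega$ is balanced, with $F=J_\omega$. This contradicts Proposition \ref{index}, because $K$ is pointed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As before we may assume $n=3$. After multiplication by a constant, Lemma \ref{blow} gives $U\in H^b_{loc}$, homogeneous of degree $b$, with $A(\partial)U=\chi_K$ and $U=0$ outside $K$. Let $Q$ be an irreducible factor of the polynomial $A$. We show that $\omega$ is balanced.

Let $\pi(p)\notin\partial\omega$. Choose a function $\psi$, smooth outside the origin and homogeneous of degree $0$, that equals $1$ near $\pi(p)$ and $0$ near $-\pi(p)$. Choose a small Lipschitz domain $W$, possibly empty, that agrees with $\omega$ near $\pi(p)$. The function $A(\partial)(\psi U)$ is homogeneous of degree $0$ and square integrable on $S^2$, and it agrees with $\chi_W$ near $\pm\pi(p)$. Define
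\begin{equation}\label{defF}
F=J_W-2\int_{S^2}\big(A(\partial)(\psi U)-\chi_W\big)\,(\zeta\cdot x)^{-3}\,dS .
\end{equation}
By the remark after \eqref{Green}, this does not depend on $W$.

It does not depend on $\psi$ either. Indeed, let $\widetilde U=(\psi_1-\psi_2)U$ for two admissible choices. This function vanishes near the line $\zeta\cdot x=0$. Off that line, $(\zeta\cdot x)^{-3}$ is annihilated by $A(-\partial)$, since $A(\zeta)=0$. Green's identity then gives $(\zeta\cdot x)^{-3}A(\partial)\widetilde U=\dv Y$, with a field $Y\in H^1_{loc}(\R^3\setminus\{0\})$ that is homogeneous of degree $-2$. Its flux through $|x|=r$ does not depend on $r$. Hence $\dv Y$ has integral zero over spherical shells, and so over $S^2$.

Thus $F$ is well defined and holomorphic. If $\pi(p)\notin\overline\omega$, we may take $W$ empty and $\psi$ supported outside $\overline K\setminus\{0\}$, and we get $F=0$. Finally, let $\pi(p)\in\partial\omega$. Take $W=V_0^+$ for a small box, and $\psi=1$ near $\overline{V_0}$. This choice is admissible for all points near $p$ that are not over $\partial\omega$, and the integral in \eqref{defF} is holomorphic in a full neighborhood of $p$. This is \eqref{bal}, and Proposition \ref{index} completes the proof.
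\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
The hypotheses hold at all points of $\partial D$ near $x_0$. At a point whose normal cone has dimension $d$, the tangent cone is $K'\times\R^{n-d}$ in suitable coordinates, where $K'\subset\R^d$ is convex and its closure contains no line. For $d=2$ it is a sector of angle less than $\pi$, and for $d=3$ it is a pointed Lipschitz cone. Theorem \ref{T1} excludes both cases. If $n\le3$, the supporting hyperplane is therefore unique at every point near $x_0$, which for a convex set means that the boundary is $C^1$. In general, the points with $d\ge4$ form a set of $\sigma$-finite $(n-4)$-dimensional measure \cite[Theorem 2.2.5]{Sc}.
\end{proof}

\section{Applications to anisotropic elasticity}

We return to \eqref{elas}. Let $C_0$ and $C(x)$ be real tensors that satisfy the strong ellipticity condition $C_{ijkl}\eta_i\xi_j\eta_k\xi_l>0$ for nonzero real $\xi,\eta$. Near a point $x_0\in\partial D$ we assume that $C$ is H\"older continuous and $\rho$ is continuous on $\overline D$. We say that the incident wave $v$ is \emph{non-degenerate} at $x_0$ if one of the following holds:
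\begin{enumerate}
\item[(i)] the matrix $\sigma=(C(x_0)-C_0)\nabla v(x_0)$ is not zero;
\item[(ii)] $C=C_0$ near $x_0$, and $(\rho(x_0)-\rho_0)\,v(x_0)\ne0$.
\end{enumerate}

\begin{corollary}\label{elcor}
Suppose that $v$ is non-degenerate at $x_0$.
\begin{enumerate}
\item If a pointed Lipschitz cone is a tangent cone of $D$ at $x_0$, then $v$ is scattered.
\item Suppose that $D$ is convex near $x_0$, and in case {\rm(i)} that $\sigma$ has rank at least two. If $v$ is non-scattering, then $\partial D$ is $C^1$ near $x_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $u$ solve \eqref{elas}. Since $u$ vanishes outside $D$, we may extend $C$ and $\rho$ from $\overline D$ to a small ball about $x_0$, preserving their regularity. We have $u\in L^6$. In case (i), the interior $L^p$ estimates for strongly elliptic systems with continuous coefficients \cite[Section 7.1]{GM} give $u\in W^{1,p}$ near $x_0$ for all $p<\infty$. So \eqref{main} holds with $a=b=1$ and $f(\xi)=-\sigma\xi$. In case (ii) the same estimates give first $u\in W^{2,6}$, so that $u$ is bounded, and then $u\in W^{2,p}$ for all $p<\infty$. So \eqref{main} holds with $a=0$, $b=2$ and $f\ne0$.

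The first assertion now follows from Theorem \ref{T1}. For the second, note that $\sigma\xi$ cannot vanish on a real plane if $\sigma$ has rank at least two, and that this condition persists at nearby points. Hence the proof of Corollary \ref{convex} applies.
\end{proof}

\noindent
A plane wave has no zeros. Consequently, in any anisotropic medium, an inclusion that differs from the background only in its density, with nonzero contrast on $\partial D$, scatters every plane wave at every frequency if it has a pointed Lipschitz tip. The same is true if it is convex and not $C^1$.

\section{Remarks on zeros of Fourier--Laplace transforms}

A bounded convex set fails to have the Pompeiu property exactly when the transform of its characteristic function vanishes on a complex sphere. Williams \cite{Wi} proved that the boundary is then analytic. Our results give the first step of such a regularity theorem for every elliptic polynomial in three variables.

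\begin{theorem}
Let $D\subset\R^3$ be bounded, open, convex and nonempty. Let $P$ be a nonconstant polynomial whose principal part has no zeros in $\R^3\setminus\{0\}$. If $\int_De^{-\zeta\cdot x}dx=0$ for all $\zeta\in\C^3$ with $P(\zeta)=0$, then $\partial D$ is $C^1$.
\end{theorem}

\begin{proof}
Replacing $P$ by an irreducible factor, we may assume that $\widehat{\chi_D}/P$ is entire. By \cite[Theorem 7.3.2]{Hor} there is a distribution $u$, supported in $\overline D$, with $P(\partial)u=\chi_D$. By elliptic regularity $u\in W^{b,p}$ for all $p<\infty$, where $b=\deg P$. Now apply Corollary \ref{convex} at each boundary point.
\end{proof}

\appendix
\section{Four facts from function theory}

All statements below concern a neighborhood of $w=0$. A half disc is the upper half of a disc centered at $0$.

\vskip 6pt\noindent
{\bf(F1)} Let $\phi$ map the upper half plane conformally onto a bounded Jordan domain $G$. By Koebe's theorems, $\dist(\phi(w),\partial G)$ is comparable to $|\phi'(w)|\im w$, and $|\phi'(w)|\ge c\im w$. If $G$ is Lipschitz, then $\phi$ is H\"older continuous. If $\partial G$ is $C^1$ near $\phi(0)$, then $\arg\phi'$ extends continuously to $0$, by Lindel\"of's theorem. See \cite[Chapters 1, 3 and 5]{Po}.

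\vskip 6pt\noindent
{\bf(F2)} Let $g$ be holomorphic in a half disc. If $\im g$ is bounded, then $|e^{\pm g}|\le C(\im w)^{-C}$. If $\im g$ has a limit at $0$, then $|e^{g(i\rho)}|=\rho^{o(1)}$. If $g$ is continuous on the closure and $\im g=O(|w|^\gamma)$ on the diameter, with $0<\gamma<1$, then $g'(i\rho)=O(\rho^{\gamma-1})$.

All three follow from the interior gradient estimate for $\im g$. For the first two, integrate $g'$ along vertical lines. For the third, first compare $\im g$ with $\re(-iw)^\gamma$ to get $\im g=O(|w|^\gamma)$ in the half disc.

\vskip 6pt\noindent
{\bf(F3)} If $G$ is holomorphic in a punctured disc and $|G|\le C|\im w|^{-M}$ for an integer $M\geq0$, then $G$ has at most a pole at $0$.

To see this, apply the maximum principle to $G(w)(w^2-r^2)^M(w^2-9r^2)^M$ on $r\le|w|\le3r$. Since $|w^2-r^2|=2r|\im w|$ for $|w|=r$, and similarly on the outer circle, we get $|G|\le Cr^{-M}$ on $|w|=2r$.

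\vskip 6pt\noindent
{\bf(F4)} Let $h$ be holomorphic in a half disc and continuous up to the diameter, except possibly at $0$. Suppose that $|h|\le C\log(2/\im w)$, and that $h$ has limits at $0$ along both halves of the diameter. Then $h$ extends continuously to $0$.

Indeed, subtract from $h$ the Poisson integral of its boundary values near $0$, and extend the difference by odd reflection. The result is harmonic in a punctured disc, and its $L^1$ means over circles of radius $r$ are $O(\log(1/r))$. Its Fourier expansion therefore contains no negative powers of $r$, and by oddness it contains no logarithm. So $h$ is bounded. By Lindel\"of's theorem on bounded holomorphic functions, the two limits agree, and $h$ tends to their common value as $w\to0$ in the half disc.

\end{document}
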